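\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ini}{\mathrm{in}}

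\begin{document}

\title{Vanishing ideals of Gaussian graphical models\\ with vector-valued vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Misra and Sullivant proved that the vanishing ideal of a Gaussian graphical model is generated in degree at most $2$ exactly when the components of the graph are block graphs. We extend this classification to models in which every vertex carries a random vector of dimension $k$. For every $k\geq 2$, the ideal is generated in degree at most $k+1$ exactly when the components are block graphs and no vertex lies in more than four blocks. We give explicit generators, also when the dimensions differ from vertex to vertex. They are antisymmetrized minors of the covariance matrix, and in general they do not lie in the conditional independence ideal. The main step is to find the prime ideal of relations among the entries of a symmetric matrix of rank $k$ that lie outside four diagonal blocks.
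\end{abstract}

\section{Introduction}

A graph $H$ determines a family $\cM(H)$ of covariance matrices, its \emph{Gaussian graphical model}. This family consists of the positive definite matrices $\Sigma=(\sigma_{ab})$, indexed by the vertices of $H$, such that $(\Sigma^{-1})_{ab}=0$ whenever $a\neq b$ are not adjacent. The polynomials that vanish on $\cM(H)$ form a prime ideal $P_H\subseteq\rr[\Sigma]$. We are interested in reading off generators of $P_H$ from the graph.

Some elements of $P_H$ come from separation. If $(S_1,S_2,S)$ is a partition of the vertices in which $S$ separates $S_1$ from $S_2$, then the minors of size $|S|+1$ of $\Sigma_{S_1\cup S,S_2\cup S}$ vanish on the model. Together these minors generate the \emph{conditional independence ideal} $CI_H\subseteq P_H$.

\begin{defn}
Let $G$ be a connected graph. A vertex $v$ is \emph{central} if $G-v$ is disconnected, and the components of $G-v$ are then the \emph{branches} at $v$. A \emph{block} of $G$ is a maximal connected subgraph with no central vertex of its own. We call $G$ a \emph{block graph} if all its blocks are complete. For a disconnected graph, central vertices, branches and blocks are taken in each component.
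\end{defn}

The number of branches at a central vertex equals the number of blocks containing it. The following result was conjectured by \citet{SU}, who proved the ``only if'' direction.

\begin{thm}[\citealp{MS}]\label{thm:MS}
The ideal $P_G$ is generated in degree $\leq 2$ if and only if every component of $G$ is a block graph. In that case $P_G=CI_G$, and this ideal is generated by the minors with $|S|\leq 1$.
\end{thm}

In Theorem \ref{thm:MS} each vertex stands for one random variable. In multi-attribute graphical models \citep{KLX} a vertex stands for a random vector, and a missing edge forces a whole submatrix of $\Sigma^{-1}$ to vanish. These are the ordinary models of the following graphs.

\begin{defn}
Let $d=(d_v)$ assign a positive integer to each vertex of $G$. The graph $G^d$ is obtained by replacing each vertex $v$ by a clique $V_v$ of size $d_v$, and each edge $uv$ by all edges between $V_u$ and $V_v$. We refer to the vertices of $G^d$ as \emph{indices}. We write $P_{G,d}=P_{G^d}$, and we write $G^k$ and $P_{G,k}$ if $d_v=k$ for all $v$.
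\end{defn}

A central vertex of $G$ now gives minors of size $k+1$, so degree $k+1$ takes the place of degree $2$. Our main result is the classification for every $k$. A new condition appears as soon as $k\geq2$, and it does not depend on $k$.

\begin{thm}\label{thm:main}
Let $G$ be a graph and $k\geq 1$. The ideal $P_{G,k}$ is generated in degree $\leq k+1$ if and only if
\begin{enumerate}[i)]
\item every component of $G$ is a block graph, and
\item either $k=1$, or no vertex of $G$ lies in more than four blocks.
\end{enumerate}
\end{thm}

Minors are no longer enough to generate these ideals. We need the following polynomials.

\begin{defn}
Let $N=(N_0,N_1,\ldots,N_m)$ be a list of disjoint sets of indices. An entry $\sigma_{ab}$ is \emph{hidden} if $a,b\in N_s$ for some $s\geq 1$. Consider an expression that depends on a list of indices, with repetitions allowed. For each $s\geq1$, permute among themselves the positions of the list that hold elements of $N_s$. We write $\Alt$ for the signed sum of the expression over all these permutations. An \emph{alternating minor of size $k+1$} for $N$ is a polynomial
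\[
\Alt\bigl(\det(\sigma_{a_xb_y})_{1\leq x,y\leq k+1}\bigr),
\]
where the list is $(a_1,\ldots,a_{k+1},b_1,\ldots,b_{k+1})$.
\end{defn}

Because $\Sigma$ is symmetric, every term containing a hidden entry cancels under $\Alt$. So the alternating minors of size $k+1$ belong to the ideal
\[
J_k(N)=\{\text{polynomials in the non-hidden entries that vanish on all symmetric matrices of rank}\leq k\}.
\]
If each $N_s$ with $s\geq 1$ occurs only among the rows or only among the columns, then the alternating minor is a positive multiple of the ordinary minor.

At a central vertex $v$ of $G$, we take $N_0=V_v$ and let $N_1,\ldots,N_m$ be the index sets of the branches. The \emph{alternating minors at $v$} are those of size $d_v+1$ for this list.

\begin{thm}\label{thm:generators}
Let $G$ and $d$ be arbitrary. The following are equivalent.
\begin{enumerate}[i)]
\item The ideal $P_{G,d}$ is generated by the alternating minors at the central vertices, together with the entries $\sigma_{ab}$ for $a,b$ in different components.
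\item Every component of $G$ is a block graph, and every vertex $v$ with $d_v\geq 2$ lies in at most four blocks.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:claw}
Let $G$ be the star with three leaves and let $k=2$. Give the leaves the indices $N_1=\{1,2\}$, $N_2=\{3,4\}$ and $N_3=\{5,6\}$. The alternating minor with rows $(1,2,3)$ and columns $(4,5,6)$ is four times
\begin{align*}
&\sigma_{14}\sigma_{25}\sigma_{36}-\sigma_{15}\sigma_{24}\sigma_{36}-\sigma_{13}\sigma_{25}\sigma_{46}-\sigma_{14}\sigma_{26}\sigma_{35}\\
&\qquad+\sigma_{15}\sigma_{23}\sigma_{46}+\sigma_{16}\sigma_{24}\sigma_{35}+\sigma_{13}\sigma_{26}\sigma_{45}-\sigma_{16}\sigma_{23}\sigma_{45}.
\end{align*}
Up to sign, this is the Pfaffian of a $6\times6$ skew-symmetric matrix with three zero blocks on its diagonal. It belongs to $P_{G,2}$. We will see in Corollary \ref{cor:CI} that it does not belong to $CI_{G^2}$.
\end{ex}

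Apart from block graphs, generators of $P_H$ are known for generalized Markov chains, by \citet{FRS}, and for cycles, by \citet{CHM}. In both cases they are minors. The first class contains the graphs $G^d$ for which $G$ is a path. When $N_0$ is empty and the other $N_s$ are singletons, $J_k(N)$ is the ideal of the factor analysis model studied by \citet{DSS}. For two factors it is generated by minors and pentads \citep{BD}. The pentad is what rules out five blocks. Most of our work goes into showing that four blocks create no further generators, whatever the rank and the sizes of the branches. We do not classify all graphs $H$ for which $P_H$ is generated in degree $\leq k+1$, and we do not find generators at a vertex with $d_v\geq2$ that lies in five or more blocks.

Section \ref{sec:lower} constructs generators of high degree, which show that our conditions are necessary. Sections \ref{sec:leading} and \ref{sec:flags} treat one central vertex with at most four branches. In the first of them we turn leading forms of $J_k(N)$ into sections over a product of flag varieties, and in the second we find generators for these sections. Section \ref{sec:all} passes from one central vertex to an arbitrary block graph. Section \ref{sec:final} completes the proofs and compares $P_{G,k}$ with the conditional independence ideal. All our generators have integer coefficients, so we extend scalars to $\cc$ throughout.

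\section{Generators of high degree}\label{sec:lower}

The model $\cM(H)$ is stable under rescaling the random variables. Hence $P_H$ is homogeneous for the multigrading in which $\sigma_{ab}$ has degree $e_a+e_b$. In this section, generating sets consist of multihomogeneous polynomials. We use two observations. First, each term of an element of $P_H$ is divisible by a term of some generator. Second, suppose that $g\in P_H$ is multihomogeneous of degree $2n_z$ in each index $z$ of a set $S$. Then
\begin{equation}\label{eq:coefficient}
\text{the coefficient of }\prod_{z\in S}\sigma_{zz}^{n_z}\text{ in }g\text{ belongs to }P_{H-S}.
\end{equation}
To see this, evaluate $g$ on the direct sum of an identity matrix and a matrix in $\cM(H-S)$.

\begin{prop}\label{prop:nonblock}
Suppose that some component of $G$ is not a block graph. Then every generating set of $P_{G,d}$ contains a polynomial $g$ with the following property. There are distinct vertices $x,y$ such that $g$ has degree $2$ in every index of $V_x\cup V_y$, and $\deg g\geq d_x+d_y+1$.
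\end{prop}

\begin{proof}
Some block is not complete. It contains nonadjacent vertices $u,v$ joined by two internally disjoint paths. Choose $a\in V_u$ and $b\in V_v$. The $(a,b)$ cofactor of $\Sigma$ lies in $P_{G,d}$ and has the term $\pm\sigma_{ab}\prod_{z\neq a,b}\sigma_{zz}$. Some generator $g$ has a term dividing this one.

That term cannot be a product of diagonal entries, since $g$ is multihomogeneous and vanishes at the identity matrix. So it is a scalar multiple of $\sigma_{ab}\prod_{z\in S}\sigma_{zz}$, where $a,b\notin S$. By \eqref{eq:coefficient}, the entry $\sigma_{ab}$ vanishes on the model of $G^d-S$, so $S$ separates $a$ from $b$. Therefore $S$ contains $V_x$ and $V_y$ for an interior vertex $x$ of the first path and an interior vertex $y$ of the second.
\end{proof}

We next recall two facts from \citet{DSS} about the $5\times 5$ matrices $\Delta+\Lambda\Lambda^T$, where $\Delta$ is positive diagonal and $\Lambda$ has $t$ columns. For $t\geq3$ they are Zariski dense among symmetric matrices. For $t=2$ their ideal is generated by the \emph{pentad}, a quintic in the off-diagonal entries that has the term $\sigma_{12}\sigma_{23}\sigma_{34}\sigma_{45}\sigma_{15}$.

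\begin{prop}\label{prop:five}
Suppose that a vertex $v$ with $d_v\geq 2$ lies in at least five blocks. Then every generating set of $P_{G,d}$ contains a polynomial of degree at least $d_v+3$ which has degree $2$ in five indices belonging to five different vertices.
\end{prop}

\begin{proof}
Let $1,\ldots,5$ be indices adjacent to $V_v$ in five different branches. Choose $S\subset V_v$ with $|S|=d_v-2$. On the model, the Schur complements
\[
\sigma_{ab}-\Sigma_{a,S}\Sigma_{S,S}^{-1}\Sigma_{S,b},\qquad 1\leq a<b\leq5,
\]
are the off-diagonal entries of a symmetric matrix of rank at most $2$. Their pentad, multiplied by $\det(\Sigma_{S,S})^5$, is therefore an element of $P_{G,d}$. It has the term $\sigma_{12}\sigma_{23}\sigma_{34}\sigma_{45}\sigma_{15}\prod_{z\in S}\sigma_{zz}^5$.

Some generator $g$ involves a monomial $M\prod_{z\in S'}\sigma_{zz}^{n_z}$ dividing this term, where $S'\subseteq S$, all $n_z$ are positive, and $M$ divides $\sigma_{12}\sigma_{23}\sigma_{34}\sigma_{45}\sigma_{15}$. By \eqref{eq:coefficient} we obtain a nonzero element of $P_{G^d-S'}$ of degree $\deg M$ that involves only the indices $1,\ldots,5$. The corresponding submatrices of $\cM(G^d-S')$ include all $\Delta+\Lambda\Lambda^T$ with $t=d_v-|S'|$. The facts above force $S'=S$ and $\deg M=5$.
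\end{proof}

\section{Leading forms for one central vertex}\label{sec:leading}

In this section and the next we prove that $J=J_k(N)$ is generated by alternating minors when $m\leq 4$. We may assume that $m=4$ and that $N_1,\ldots,N_4$ all have the same size $r>k$. Indeed, we can add indices, express an element of $J$ in terms of alternating minors for the larger sets, and then set every entry with a new index equal to zero. This kills exactly those alternating minors that use a new index.

The non-hidden entries are the entries of the three matrices
\[
A=\Sigma_{N_1,N_2},\qquad B=\Sigma_{N_3,N_4},\qquad C=\Sigma_{N_1\cup N_2\cup N_0,\;N_0\cup N_3\cup N_4}.
\]
Let $R=\cc[A]\otimes\cc[B]\otimes\cc[C]$ be the polynomial ring they generate. The group $\Gamma_0=\GL_r^4$ acts by changes of basis in $N_1,\ldots,N_4$, and it preserves $J$.

Order each of the sets $N_s$. From the top, the rows of $C$ are the first elements of $N_1$ and $N_2$, then their second elements, and so on, followed by $N_0$ in increasing order. The columns begin on the left with $N_0$ in increasing order. Read from the right, the remaining columns are the first elements of $N_3$ and $N_4$, then their second elements, and so on. Thus the symmetric submatrix $\Sigma_{N_0,N_0}$ is in the southwest corner.

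Let $C^\circ$ be obtained from $C$ by putting zeros below the diagonal of $\Sigma_{N_0,N_0}$. Each variable of $\cc[C]$ occurs exactly once in $C^\circ$. For a matrix $Z$ of the same size as $C$, let $Z[i,j]$ be the southwest submatrix obtained by deleting the first $2i$ rows and the last $2j$ columns.

Put $\bar a=t$ if $a$ is the $t$th element of $N_0$, and $\bar a=0$ if $a\notin N_0$. Give the variable in position $(a,b)$ of $C^\circ$ the \emph{weight} $\bar a-\bar b$. This weight is preserved by $\Gamma_0$. An entry of $C$ below the diagonal of $\Sigma_{N_0,N_0}$, in position $(a,b)$, has weight less than $\bar a-\bar b$. Consequently a minor of $C$ equals the corresponding minor of $C^\circ$ plus terms of smaller weight.

By the Cauchy formula, $\cc[A]=\bigoplus_\mu\cc[A]_\mu$ is a sum of irreducible representations, one for each partition $\mu$ whose number of parts $\ell(\mu)$ is at most $r$. The minors of size $i$ span $\cc[A]_{1^i}$, and the ideal they generate is the sum of the components with $\ell(\mu)\geq i$. Write $R_{\mu,\nu}=\cc[A]_\mu\otimes\cc[B]_\nu\otimes\cc[C]$, and let $R_{\mu,\nu,w}$ be its part of weight $w$.

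\begin{defn}
Order the summands $R_{\mu,\nu,w}$ lexicographically by $(|\mu|+|\nu|,\mu,\nu,w)$, where partitions are also compared lexicographically. The \emph{leading form} of a nonzero $f\in R$ is its largest nonzero component.
\end{defn}

We will show that the leading form of a homogeneous element of $J$ can always be cancelled by using the following alternating minors.

\begin{lem}\label{lem:lift}
Let $i+j+c=k+1$. Let $\ba_s$ be a list of elements of $N_s$, of length $i$ for $s=1,2$ and of length $j$ for $s=3,4$. Let $\bb$ and $\bc$ be lists of $c$ rows and $c$ columns of $C$. The alternating minor with rows $(\ba_1,\ba_3,\bb)$ and columns $(\ba_2,\ba_4,\bc)$ has degree at most $i+j$ in the entries of $A$ and $B$. Its part of degree $i+j$ is a positive multiple of
\begin{equation}\label{eq:top}
\Alt\bigl(\det A_{\ba_1,\ba_2}\,\det B_{\ba_3,\ba_4}\,\det C_{\bb,\bc}\bigr)\in R_{1^i,1^j}.
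\end{equation}
\end{lem}

\begin{proof}
In a term of the determinant, each entry of $A$ uses one of the $i$ columns $\ba_2$, and each entry of $B$ uses one of the $j$ rows $\ba_3$. This gives the degree bound. In a term of degree $i+j$, the columns $\ba_2$ are matched with some $i$ rows from $N_1$, and the rows $\ba_3$ with some $j$ columns from $N_4$. The terms in which these are $\ba_1$ and $\ba_4$ add up to the product inside \eqref{eq:top}. Any other choice differs from this one by a signed permutation of the rows from $N_1$ and the columns from $N_4$, so it gives the same result under $\Alt$.
\end{proof}

Now fix $\mu,\nu$ with $\ell(\mu)+\ell(\nu)\leq k$. Put $D_\mu=\{0\}\cup\{i:\mu_i>\mu_{i+1}\}$, and define $D_\nu$ likewise. Let $\mathrm{Fl}_\mu$ be the variety of flags in $\cc^r$ with dimensions in $D_\mu$, and let $L_\mu$ be its ample line bundle of weight $\mu$. Set
\[
X=\mathrm{Fl}_\mu\times\mathrm{Fl}_\mu\times\mathrm{Fl}_\nu\times\mathrm{Fl}_\nu=\Gamma_0/\Pi,
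\qquad L=L_\mu\boxtimes L_\mu\boxtimes L_\nu\boxtimes L_\nu ,
\]
where $\Pi$ consists of block upper triangular matrices. For $f\in R_{\mu,\nu}$ and $u=(u_1,\ldots,u_4)\in\Gamma_0$, define
\[
\theta(f)(u,C)=\text{the coefficient of }\varepsilon^\mu\eta^\nu\text{ in }
f\bigl(u_1\,\mathrm{diag}(\varepsilon)\,u_2^T,\ u_3\,\mathrm{diag}(\eta)\,u_4^T,\ C\bigr).
\]
The exponents of $\varepsilon$ and $\eta$ that occur here are weights of the representations with highest weights $\mu$ and $\nu$, so they are at most $\mu$ and $\nu$. By the Borel--Weil theorem, $\theta$ is an isomorphism
\[
\theta:R_{\mu,\nu}\longrightarrow H^0(X,L)\otimes\cc[C].
\]
For example, it sends a minor of $A$ to a product of two Pl\"ucker coordinates. For $f\in R_{\mu,\nu}$ and $f'\in R_{\mu',\nu'}$, the components of $ff'$ have partitions at most $\mu+\mu'$ and $\nu+\nu'$, and $\theta$ sends the component in $R_{\mu+\mu',\nu+\nu'}$ to $\theta(f)\theta(f')$.

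Next we describe a variety on which these sections will vanish. Define regions $\Omega_1,\ldots,\Omega_k$ of the matrix $C$ as follows.
\begin{enumerate}[i)]
\item For $l\leq\ell(\mu)$, the region $\Omega_l$ consists of the first $2i$ rows, where $i$ is the least element of $D_\mu$ with $i\geq l$.
\item For $l\leq\ell(\nu)$, the region $\Omega_{k+1-l}$ consists of the last $2j$ columns, where $j$ is the least element of $D_\nu$ with $j\geq l$.
\item Every other region is the whole matrix.
\end{enumerate}
Let $Y_l$ be the closure of the set of matrices $C$ with entries $x_ax_b$ in $\Omega_l$ and zeros elsewhere. Let $Y$ be the closure of $Y_1+\cdots+Y_k$.

\begin{lem}\label{lem:join}
If a polynomial vanishes on $Y$, then its part of largest weight lies in the ideal
\[
\fa^\circ=\sum_{i\in D_\mu,\ j\in D_\nu}\bigl\langle\text{minors of size }k+1-i-j\text{ of }C^\circ[i,j]\bigr\rangle .
\]
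\end{lem}

\begin{proof}
Let $\prec$ compare monomials by degree, then by weight, and then lexicographically, reading $C^\circ$ row by row. A \emph{chain} is a sequence of variables whose positions in $C^\circ$ move strictly southeast. The product of a chain is the initial term of the minor of $C$ on its rows and columns.

For $i\in D_\mu$ and $j\in D_\nu$, the first $i$ and the last $j$ regions miss $C[i,j]$. So the minors of size $k+1-i-j$ of $C[i,j]$ vanish on $Y$. It suffices to prove that they form a Gr\"obner basis of $I(Y)$. We use the following fact about joins, due to \citet{SiU}; see \citet[Proposition 2.4 and Theorem 4.1]{SS}. If $M_l$ is a standard monomial for $I(Y_l)$ for each $l$, then $M_1\cdots M_k$ is standard for $I(Y)$.

A standard monomial for $I(Y_l)$ is supported in $\Omega_l$ and contains no chain of length two. Conversely, let $M$ have these two properties. Order the indices by following the rows of $C$ and then its remaining columns. Then $M=\sigma_{a_1b_1}\cdots\sigma_{a_tb_t}$ with $a_1\leq\cdots\leq a_t\leq b_t\leq\cdots\leq b_1$, so no other monomial with these properties has the same multidegree. The ideal $I(Y_l)$ is multihomogeneous and does not contain $M$. Hence $M$ is standard.

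Now consider a monomial containing no chain of length $k+1-i-j$ in any $C^\circ[i,j]$ with $i\in D_\mu$ and $j\in D_\nu$. For a variable $z$ dividing it, let $i(z)\in D_\mu$ and $j(z)\in D_\nu$ be maximal such that $z$ lies in $C^\circ[i(z),j(z)]$. Give $z$ the color
\[
\max\{\,i(z_1)+t: z_1,\ldots,z_t=z\text{ is a chain of variables dividing the monomial}\,\}.
\]
Such a chain lies in $C^\circ[i(z_1),j(z)]$, so the color $l$ of $z$ satisfies $i(z)<l\leq k-j(z)$. These inequalities imply that $z\in\Omega_l$. Colors increase strictly along chains. Grouping the variables by color therefore writes the monomial as a product $M_1\cdots M_k$ as above, so it is standard for $I(Y)$.
\end{proof}

\begin{prop}\label{prop:leading}
Let $f\in J$ have leading form $h\in R_{\mu,\nu,w}$, where $\ell(\mu)+\ell(\nu)\leq k$. Then $\theta(h)(u,uC)\in\fa^\circ$ for every $u\in\Gamma_0$.
\end{prop}

\begin{proof}
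Since $J$ is stable under $\Gamma_0$, it is enough to treat $u=1$. Let $f_{\mu,\nu}$ be the component of $f$ in $R_{\mu,\nu}$. By Lemma \ref{lem:join}, it suffices to show that $\theta(f_{\mu,\nu})(1,C)$ vanishes on $Y$.

Take $(b_1,\ldots,b_4)\in\Pi$ and define vectors $x_1,\ldots,x_k$ as follows. For $l\leq\ell(\mu)$, the parts of $x_l$ in $N_1$ and $N_2$ are $\varepsilon_l^{1/2}$ times the $l$th columns of $b_1$ and $b_2$. The rest of $x_l$ is $\varepsilon_l^{-1/2}$ times an arbitrary vector. For $l\leq\ell(\nu)$, define $x_{k+1-l}$ in the same way, using $N_3,N_4,b_3,b_4$ and $\eta_l$. The remaining vectors are arbitrary.

The polynomial $f$ vanishes at $\Sigma=\sum_lx_lx_l^T$. Give each $\varepsilon_l$ and $\eta_l$ degree one, and set the unused ones equal to zero. At this matrix, $A$ and $B$ equal $b_1\mathrm{diag}(\varepsilon)b_2^T$ and $b_3\mathrm{diag}(\eta)b_4^T$ plus terms of degree at most zero. The matrix $C$ is a constant matrix $C_0$ plus terms of negative degree. As the choices vary, $C_0$ runs over a dense subset of $Y$.

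Take the coefficient of $\varepsilon^\mu\eta^\nu$ in $f(\Sigma)=0$. No component of $f$ has degree greater than $|\mu|+|\nu|$ in $A$ and $B$. So a component $f_{\mu',\nu'}$ can contribute only if it has exactly this degree and satisfies $\mu'\geq\mu$ and $\nu'\geq\nu$. By the definition of the leading form, only $f_{\mu,\nu}$ does. We obtain $\theta(f_{\mu,\nu})(b,C_0)=0$. The left side is a nonzero scalar times $\theta(f_{\mu,\nu})(1,C_0)$, because $b\in\Pi$.
\end{proof}

\section{The vanishing ideal for one central vertex}\label{sec:flags}

We keep the notation of Section \ref{sec:leading}. Let $Z$ be a matrix of distinct variables of the same size as $C$, let $T=\cc[Z]$, and let $\Aff=\operatorname{Spec}T$. For $i\in D_\mu$ and $j\in D_\nu$, let $\fa_{ij}\subseteq T$ be generated by the minors of size $k+1-i-j$ of $Z[i,j]$. Let $\fz$ be generated by the entries of $Z$ in the zero positions of $C^\circ$. The substitution $Z\mapsto C^\circ$ identifies $T/\fz$ with $\cc[C]$, and the preimage of $\fa^\circ$ is $\fz+\sum\fa_{ij}$.

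A $\Pi$-stable homogeneous ideal $\fa\subseteq T$ determines an ideal sheaf $\widetilde\fa$ on $X\times\Aff$, whose graded pieces are vector bundles on $X$. We abbreviate
\[
H^0(\fa)=H^0(X\times\Aff,L\otimes\widetilde\fa)
=\{F\in H^0(X,L)\otimes T: F(u,uZ)\in\fa\text{ for all }u\in\Gamma_0\}.
\]
In view of Proposition \ref{prop:leading}, we need generators of $H^0(\fz+\sum\fa_{ij})$. We first reduce to one summand at a time.

For this we use Frobenius splitting over an algebraically closed field of characteristic $p$. On a smooth variety, a section $\tau$ of $\omega^{1-p}$ defines an additive map $\Tr(\tau\,\cdot)$ on the structure sheaf. It is a \emph{splitting} if $\Tr(\tau)=1$, and it is \emph{compatible} with an ideal sheaf if it maps that sheaf into itself. We need the following facts. For the first three, see \citet[Chapters 1 and 2]{BK}.
\begin{enumerate}[(F1)]
\item Sums and intersections of compatible ideal sheaves are compatible. A splitting and its compatible ideal sheaves push forward along any morphism $\pi$ with $\pi_*\mathcal O=\mathcal O$. On a variety that is projective over an affine variety, $H^1(L\otimes\mathcal I)=0$ if $L$ is ample and $\mathcal I$ is compatible with a splitting.
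\item On the variety of complete flags in dimension $r$, let $q_i^+$ and $q_i^-$ be the Pl\"ucker coordinates of the $i$th subspace on the first and on the last $i$ coordinates. Then $\prod_{i=1}^{r-1}q_i^+q_i^-$ is a section of $\omega^{-1}$, and its $(p-1)$st power is a splitting up to a scalar.
\item Let $\Gamma$ be a product of special linear groups with Borel subgroup $\cB$, and let $L_\rho$ be the product of the fundamental line bundles on $\Gamma/\cB$. The Steinberg module $H^0(\Gamma/\cB,L_\rho^{p-1})$ is irreducible.
\item Let $f^+$ be the product of the southwest corner minors of the square matrix $Z$, one of each size. Let $f^-$ be the product of its northeast corner minors other than $\det Z$. Then $(f^+f^-)^{p-1}$ is a splitting of $\Aff$. It is compatible with the ideal of minors of any given size of any southwest submatrix \citep[Section 7]{Kn}.
\end{enumerate}
The construction in the next proof adapts that of \citet[Theorem 4.1]{HT}.

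\begin{lem}\label{lem:sum}
We have $H^0(\fz+\sum\fa_{ij})=H^0(\fz)+\sum H^0(\fa_{ij})$.
\end{lem}

\begin{proof}
We first work in characteristic $p$ and construct a splitting of $X\times\Aff$ compatible with $\widetilde\fz$ and all $\widetilde\fa_{ij}$.

Let $\Gamma=\SL_{2r}\times\SL_{2r}$ act on the first $2r$ rows and the last $2r$ columns of $Z$. Let $\cB$ be the Borel subgroup that adds rows to rows above them and columns to columns on their right. The ideals $\fz$ and $\fa_{ij}$ are $\cB$-stable, and they are sums of ideals as in (F4). The polynomial $f^+$ is semi-invariant under $\cB$, and $f^-$ is semi-invariant under the opposite Borel subgroup $\cB^-$. As a function of $\gamma\in\Gamma$, the southwest minor of size $|N_0|+t$ of $\gamma^{-1}Z$, for $0<t<2r$, is bilinear in the Pl\"ucker coordinates of the two subspaces of dimension $2r-t$. The other southwest corner minors do not depend on $\gamma$. So $f^+(\gamma^{-1}Z)$ is a section of $L_\rho$ on $\Gamma/\cB\times\Aff$.

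Let $\widehat X$ be the product of four varieties of complete flags in dimension $r$. Embed it in $\Gamma/\cB$ by sending each of the two pairs of flags $F,F'$ to
\[
F_1\subset F_1\oplus F_1'\subset F_2\oplus F_1'\subset F_2\oplus F_2'\subset\cdots .
\]
Up to sign, $q_i^+(F)q_i^+(F')$ is a Pl\"ucker coordinate of $F_i\oplus F_i'$, and $q_i^-(F)q_{i-1}^-(F')$ is one of $F_i\oplus F'_{i-1}$. Multiplying these and using (F2), we see that $L_\rho$ restricts to $\omega_{\widehat X}^{-1}$, and that some section $\xi$ of $L_\rho^{p-1}$ restricts to a splitting of $\widehat X$.

Let $E$ be the span of the $\Gamma$-translates of $(f^-)^{p-1}$. For $\varphi\in E$, put
\[
\tau_\varphi(\gamma,Z)=f^+(\gamma^{-1}Z)^{p-1}\varphi(Z).
\]
This has degree $(p-1)\dim\Aff$ in $Z$. On forms of that degree, the coefficient of $\prod z_{ab}^{p-1}$ is invariant under linear substitutions of determinant one. Taking this coefficient in $\tau_\varphi$ thus defines a $\Gamma$-equivariant map $E\to H^0(\Gamma/\cB,L_\rho^{p-1})$. It is nonzero by (F4), hence surjective by (F3). Choose $\varphi$ mapping to $\xi$. Computing the trace first in $Z$ and then on $\widehat X$ shows that $\tau_\varphi$ is a splitting of $\widehat X\times\Aff$.

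Let $\fa$ be $\fz$ or one of the $\fa_{ij}$. Over a small open set $U\subseteq\widehat X$, choose a lift $\gamma:U\to\Gamma$ and put $Z=\gamma(x)Z'$. This change of coordinates has Jacobian one. It turns $\widetilde\fa$ into $\mathcal O_U\otimes\fa$, and it turns $\tau_\varphi$ into $f^+(Z')^{p-1}\varphi(\gamma(x)Z')$. Since $\cB\cB^-$ is dense in $\Gamma$, the space $E$ is already spanned by the $\cB$-translates of $(f^-)^{p-1}$. Hence $\tau_\varphi$ is an $\mathcal O_U$-linear combination of $\cB$-translates of $(f^+f^-)^{p-1}(Z')$. Each of these translates is compatible with $\fa$, by (F4) and the $\cB$-stability of $\fa$. The trace on $U\times\Aff$ is the product of the traces on the factors, so $\tau_\varphi$ is compatible with $\widetilde\fa$. Pushing forward to $X\times\Aff$ gives the required splitting.

List $\fz$ and the $\fa_{ij}$ as $\fb_1,\fb_2,\ldots$, and put $\fb'_t=(\fb_1+\cdots+\fb_{t-1})\cap\fb_t$. By (F1), $H^1(L\otimes\widetilde{\fb'_t})=0$ in characteristic $p$. These finitely many ideals are defined over $\mathbb Z$. By generic freeness, after inverting one integer their graded pieces are free and their formation commutes with reduction modulo $p$. Semicontinuity on $X$, applied to each graded piece, gives the same vanishing over $\cc$. The lemma now follows by induction on $t$ from the exact sequences
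\[
0\longrightarrow\fb_t'\longrightarrow(\fb_1+\cdots+\fb_{t-1})\oplus\fb_t\longrightarrow\fb_1+\cdots+\fb_t\longrightarrow0 .\qedhere
\]
\end{proof}

For a single summand we use two classical theorems, in the form given by \citet[Corollary 4.1.9 and Proposition 6.1.3]{We}. We write $S_\lambda$ for the Schur functor and $\lambda'$ for the conjugate partition.

The first is Bott's theorem. Let $0\to\cK\to W\to\cQ\to0$ be the tautological sequence on a Grassmannian, with $\cQ$ of rank $i$. The bundle $S_{(\lambda_1,\ldots,\lambda_i)}\cQ\otimes S_\kappa\cK$ has no cohomology unless the integers
\begin{equation}\label{eq:bott}
\lambda_y-y\quad(1\leq y\leq i),\qquad\kappa_x-i-x\quad(1\leq x\leq\operatorname{rank}\cK)
\end{equation}
are distinct. In that case its cohomology is irreducible and lies in one degree, namely the number of pairs $(x,y)$ with $\kappa_x-i-x>\lambda_y-y$.

The second is the resolution of \citet{La}. The ideal of minors of size $c$ in $\operatorname{Sym}(\mathcal E\otimes\mathcal F)$ has an equivariant free resolution whose $t$th term, for $t\geq1$, is generated by
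\begin{equation}\label{eq:lascoux}
\mathcal G_t=\bigoplus
S_{(e+\alpha_1,\ldots,e+\alpha_e,\,e^{c-1},\,\beta')}\mathcal E\otimes
S_{(e+\beta_1,\ldots,e+\beta_e,\,e^{c-1},\,\alpha')}\mathcal F .
\end{equation}
The sum runs over $e\geq1$ and partitions $\alpha,\beta$ with at most $e$ parts such that $t=e^2+|\alpha|+|\beta|$. Here $e^{c-1}$ denotes $c-1$ parts equal to $e$. In particular, $\mathcal G_1=\bigwedge^c\mathcal E\otimes\bigwedge^c\mathcal F$. The way we estimate cohomological degrees below is similar to the one used for quiver orbit closures by \citet{LW}.

\begin{lem}\label{lem:single}
Let $i\in D_\mu$ and $j\in D_\nu$. The $T$-module $H^0(\fa_{ij})$ is generated by the products $\theta(g)\theta(M)$, where $g$ is a polynomial \eqref{eq:top} with $Z$ in place of $C$, and $M\in\cc[A]_{\mu-1^i}\otimes\cc[B]_{\nu-1^j}$.
\end{lem}

\begin{proof}
Put $c=k+1-i-j$, and let $W_s$ be the space of linear forms on $\cc^{N_s}$. The sheaf $\widetilde\fa_{ij}$ is pulled back along the projection $X\to\mathrm{Gr}(i,r)^2\times\mathrm{Gr}(j,r)^2$. On the $s$th factor, let $\cK_s\subseteq W_s$ be the annihilator of the tautological subspace, and put $\cQ_s=W_s/\cK_s$. Then $\widetilde\fa_{ij}$ is generated by the minors of size $c$ on $\mathcal E\otimes\mathcal F$, where
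\[
\mathcal E=\cK_1\oplus\cK_2\oplus W_0,\qquad\mathcal F=W_0\oplus\cK_3\oplus\cK_4 .
\]
So it has a resolution with terms $\mathcal G_t\otimes T$. The direct image of $L$ is $\cL=\cL_1\boxtimes\cdots\boxtimes\cL_4$. Here
\[
\cL_s=S_{(\mu_1,\ldots,\mu_i)}\cQ_s\otimes S_{(\mu_{i+1},\ldots,\mu_r)}\cK_s\qquad(s=1,2),
\]
and $\cL_3,\cL_4$ are given by the same formula with $\nu$ and $j$. We claim that
\begin{equation}\label{eq:vanishing}
H^{t-1}(\cL\otimes\mathcal G_t)=0\qquad\text{for all }t\geq2 .
\end{equation}

Fix a summand $(e,\alpha,\beta)$ of \eqref{eq:lascoux}. Take an irreducible summand of its tensor product with $\cL$, and suppose that it has nonzero cohomology in degree $\delta=\delta_1+\cdots+\delta_4$, where $\delta_s$ comes from the $s$th factor. Its highest weight is that of $\cL$ plus a weight $(\zeta^1,\ldots,\zeta^4)$ of the summand $(e,\alpha,\beta)$.

Consider the first factor, where $\lambda_y=\mu_y$ and $\kappa_x=\mu_{i+x}+\zeta^1_x$ in \eqref{eq:bott}. Let $n_x$ be the number of $y\leq i$ with $\kappa_x-i-x>\mu_y-y$. The $x$ with $n_x>0$ form an initial segment $1,\ldots,v_1$, which is empty if $i=0$. For $x\leq v_1$, the interval $[\mu_i-i,\ \kappa_x-i-x)$ contains $n_x+v_1-x$ of the distinct integers \eqref{eq:bott}. Since $\mu_{i+x}<\mu_i$, it follows that
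\[
n_x\leq\kappa_x-\mu_i-v_1\leq\zeta^1_x-v_1-1 .
\]
The same argument applies to each factor, and summing over $x$ gives
\[
\delta_s\leq\zeta^s_1+\cdots+\zeta^s_{v_s}-v_s(v_s+1).
\]
Any $v$ coordinates of a weight of the first Schur functor in \eqref{eq:lascoux} add up to at most $ev+|\alpha|$. For the second functor the bound is $ev+|\beta|$. Therefore
\[
\delta\ \leq\ |\alpha|+|\beta|+\sum_{s=1}^4v_s(e-1-v_s)\ =\ t-e^2+\sum_{s=1}^4v_s(e-1-v_s).
\]
Each of the four terms in the sum is at most $(e-1)^2/4$. If $e\geq2$, we get $\delta\leq t-2e+1\leq t-3$. If $e=1$ and $\delta>0$, then some $v_s$ is positive and $\delta\leq t-2$. This proves \eqref{eq:vanishing}.

By \eqref{eq:vanishing}, the map $H^0(\cL\otimes\mathcal G_1)\otimes T\to H^0(\fa_{ij})$ is surjective. The bundle $\mathcal G_1$ is a direct sum of external products of bundles $\bigwedge^{c_s}\cK_s$, tensored with exterior powers of $W_0$. On the first factor, the natural surjection $\bigwedge^{i+c_1}W_1\to\det\cQ_1\otimes\bigwedge^{c_1}\cK_1$ induces a multiplication map
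\begin{equation}\label{eq:mult}
S_{\mu-1^i}W_1\otimes\textstyle\bigwedge^{i+c_1}W_1\longrightarrow H^0\bigl(\cL_1\otimes\bigwedge^{c_1}\cK_1\bigr).
\end{equation}
Its image is a $\GL_r$-submodule that generates the bundle. By Pieri's rule the bundle is a sum of distinct irreducible bundles, and by Bott's theorem their spaces of sections are distinct irreducible representations. A submodule that generates the bundle must contain each of them, so \eqref{eq:mult} is surjective. The same holds on the other factors.

Finally, the section defined by a wedge product of $i+c_1$ basis vectors is, up to a scalar, the antisymmetrization of the Pl\"ucker coordinate on $i$ of them times the wedge product of the other $c_1$. Take such sections on all four factors and map $\mathcal G_1$ to the minors of $Z$. The result is a scalar multiple of $\theta(g)$, with $g$ as in the statement.
\end{proof}

We can now determine the ideal.

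\begin{thm}\label{thm:star}
Let $N=(N_0,N_1,\ldots,N_m)$ with $m\leq4$, and let $k\geq1$. Then $J_k(N)$ is generated by the alternating minors of size $k+1$. If $m=2$, it is generated by the minors of size $k+1$ of $\Sigma_{N_1\cup N_0,N_0\cup N_2}$.
\end{thm}

\begin{proof}
Let $J'\subseteq J$ be generated by the alternating minors in Lemma \ref{lem:lift}, rescaled so that their top parts are exactly \eqref{eq:top}. Let $f\in J$ be homogeneous, with leading form $h\in R_{\mu,\nu,w}$. Only finitely many triples $(\mu,\nu,w)$ occur in each degree. By induction, it suffices to find a homogeneous element of $J'$ with leading form $h$.

Suppose first that $\ell(\mu)+\ell(\nu)>k$. Choose $i\leq\ell(\mu)$ and $j\leq\ell(\nu)$ with $i+j=k+1$. Then $h$ is a linear combination of products of a minor of size $i$ of $A$, a minor of size $j$ of $B$, and a monomial. We may take all these products to have the same degrees as $h$ in $A$, $B$ and $C$. Replace each product of two minors by the alternating minor of Lemma \ref{lem:lift} with $c=0$. This adds only terms of smaller degree in $A$ and $B$, so it gives the required element.

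Now suppose that $\ell(\mu)+\ell(\nu)\leq k$. By Proposition \ref{prop:leading}, any lift of $\theta(h)$ to $H^0(X,L)\otimes T$ lies in $H^0(\fz+\sum\fa_{ij})$. The ideal $\fz$ is stable under $\Gamma_0$, so $H^0(\fz)=H^0(X,L)\otimes\fz$. Apply Lemmas \ref{lem:sum} and \ref{lem:single}, and substitute $C^\circ$ for $Z$. We obtain
\[
\theta(h)=\sum_l\theta(g_l^\circ)\,\theta(M_l)\,t_l .
\]
Here $g_l^\circ$ is a polynomial \eqref{eq:top} with $C^\circ$ in place of $C$, the polynomial $M_l$ is as in Lemma \ref{lem:single}, and $t_l$ is a monomial in $\cc[C]$. We keep only the summands with the same degree and weight as $h$.

Let $g_l\in J'$ be the generator corresponding to $g_l^\circ$. The element $\sum_lg_lM_lt_l$ has degree at most $|\mu|+|\nu|$ in $A$ and $B$, and its components of that degree have partitions at most $\mu$ and $\nu$. By the multiplicativity of $\theta$, its component in $R_{\mu,\nu}$ is $h$ plus terms of smaller weight. So its leading form is $h$, and we conclude that $J'=J$.

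For $m=2$, number the two sets as $N_1$ and $N_3$, so that $N_2$ and $N_4$ consist of added indices. The generators of $J'$ that avoid these indices have $i=j=0$, and they are ordinary minors.
\end{proof}

The statement for $m=2$ is known; it is contained in the results of \citet{FRS}.

\section{The vanishing ideal for an arbitrary block graph}\label{sec:all}

We recall how a Gaussian model decomposes \citep[Sections 3.2 and 5.3]{Lau}. Let $(S_1,S_2,S)$ be a partition of the vertices of $H$ in which the clique $S$ separates $S_1$ from $S_2$. A positive definite matrix $\Sigma$ lies in $\cM(H)$ if and only if its principal submatrices on $S_1\cup S$ and $S_2\cup S$ lie in the models of the induced subgraphs and
\begin{equation}\label{eq:markov}
\Sigma_{S_1,S_2}=\Sigma_{S_1,S}\Sigma_{S,S}^{-1}\Sigma_{S,S_2}.
\end{equation}

For a central vertex $v$ of $G$, let $J_v\subseteq\cc[\Sigma]$ be the ideal generated by $J_{d_v}(N)$, where $N$ is the list attached to $v$. By \eqref{eq:markov}, a matrix in $\cM(G^d)$ has the same non-hidden entries as the matrix $\Sigma_{\bullet,V_v}\Sigma_{V_v,V_v}^{-1}\Sigma_{V_v,\bullet}$, which has rank $d_v$. Hence $J_v\subseteq P_{G,d}$. The next theorem has no restriction on the number of branches. Its proof uses invariant theory in the way that \citet{DK} use it for tree models.

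\begin{thm}\label{thm:glue}
If $G$ is a connected block graph, then $P_{G,d}=\sum_vJ_v$ for every $d$, where $v$ runs over the central vertices.
\end{thm}

\begin{proof}
We use induction on the number of central vertices. If there are none, then $G$ is complete and both sides are zero. Otherwise, root the tree of blocks and central vertices at a block. Choose a central vertex $v$ farthest from the root, and put $k=d_v$. Let $I$ be the index set of the branch at $v$ that leads to the root. Let $D\subseteq I$ consist of the indices adjacent to $V_v$, and let $O\supseteq V_v$ be the complement of $I$. By the choice of $v$, every other branch forms a clique together with $v$. Write $\Sigma_O,\Sigma_I$ for the principal submatrices and $\cM_O,\cM_I$ for the models of the induced subgraphs.

Apply the decomposition with $S=V_v$ and then with $S=D$. It shows that $\cM(G^d)$ consists of the positive definite matrices with
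\[
\Sigma_O\in\cM_O,\qquad\Sigma_I\in\cM_I,\qquad\Sigma_{O,I}=\Sigma_{O,V_v}\Lambda\,\Sigma_{D,I}
\]
for some $k\times|D|$ matrix $\Lambda$. Positive definiteness holds for all small real $\Lambda$, so it does not affect the Zariski closure. Let $\mathcal X$ be the closure of the set of pairs $(\Sigma_O,\Sigma_{O,V_v}g)$ with $\Sigma_O\in\cM_O$ and $g\in\GL_k$. Let $\mathcal Y$ be the closure of the set of pairs $(\Lambda\Sigma_{D,I},\Sigma_I)$ with $\Sigma_I\in\cM_I$. Then $P_{G,d}$ is the ideal of the image of $\mathcal X\times\mathcal Y$ under the map
\[
\pi:(\Sigma_O,U,U',\Sigma_I)\longmapsto\begin{pmatrix}\Sigma_O&UU'\\(UU')^T&\Sigma_I\end{pmatrix}.
\]

The group $\GL_k$ acts by $(U,U')\mapsto(Ug^{-1},gU')$ and preserves $\mathcal X$ and $\mathcal Y$. For $f\in P_{G,d}$, write $\pi^*f$ as a sum of two elements of the ideals generated by $I(\mathcal X)$ and by $I(\mathcal Y)$. Applying the Reynolds operator makes both summands invariant. By the first fundamental theorem of invariant theory, they are then pullbacks under $\pi$. Adding an element of $\ker\pi^*$ to one preimage if necessary, we get $f=f_1+f_2$, where $\pi^*f_1$ lies in the ideal generated by $I(\mathcal X)$ and $\pi^*f_2$ lies in the ideal generated by $I(\mathcal Y)$.

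The polynomial $f_1$ vanishes whenever $\Sigma_O\in\cM_O$ and $\Sigma_{O,I}=\Sigma_{O,V_v}U'$, with $U'$ and $\Sigma_I$ arbitrary. These matrices include every sum of a generic positive semidefinite matrix of rank $k$ and positive definite matrices on the branches at $v$. Expanding $f_1$ in the entries that are hidden at $v$, we see that all its coefficients lie in $J_k(N)$. So $f_1\in J_v$.

The polynomial $f_2$ lies in the ideal $\mathfrak c$ of the matrices for which $\Sigma_O$ is arbitrary, $\Sigma_I\in\cM_I$, and $\Sigma_{O,I}=\Lambda'\Sigma_{D,I}$ with $\operatorname{rank}\Lambda'\leq k$. Let $\GL_{|O|}$ act on the rows of $\Sigma_{O,I}$ and trivially on $\Sigma_O$ and $\Sigma_I$. This action preserves $\mathfrak c$. Consider an irreducible submodule of $\mathfrak c$.

If its highest weight has more than $k$ parts, then by the Cauchy formula it lies in the ideal of minors of size $k+1$ of $\Sigma_{O,I}$, and hence in $J_v$. Otherwise its highest weight vector involves only the first $k$ rows of $\Sigma_{O,I}$. That vector, and with it the whole submodule, then vanishes without the rank condition on $\Lambda'$. So the submodule lies in $P_{G',d}$, where $G'$ is obtained from $G$ by merging all blocks containing $v$ into one clique.

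We have shown that $P_{G,d}\subseteq J_v+P_{G',d}$. The central vertices of the block graph $G'$ are those of $G$ other than $v$, and their branches have the same index sets as before. The induction hypothesis completes the proof.
\end{proof}

\section{Alternating minors and the conditional independence ideal}\label{sec:final}

The two theorems of the introduction follow by combining the preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Assume ii). The model of a disjoint union consists of the direct sums of matrices from the models of the components. We may therefore suppose that $G$ is connected. By Theorem \ref{thm:glue}, it suffices to show that each $J_v$ is generated by alternating minors at $v$. If $v$ lies in at most four blocks, this is Theorem \ref{thm:star}. Otherwise $d_v=1$. By Theorem \ref{thm:glue}, $J_v$ is then the ideal of the ordinary block graph with blocks $N_0\cup N_1,\ldots,N_0\cup N_m$. By Theorem \ref{thm:MS}, it is generated by $2\times2$ minors in which each branch occurs only among the rows or only among the columns. These are alternating minors up to scalars.

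Conversely, an alternating minor at $v$ is multihomogeneous and has degree at most one in each index outside $V_v$. If ii) fails, then Proposition \ref{prop:nonblock} or Proposition \ref{prop:five} shows that every multihomogeneous generating set has an element of degree $2$ in indices of two different vertices. So i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If both conditions hold, then Theorem \ref{thm:generators} gives generators of degrees $1$ and $k+1$. If i) fails, then a generator of degree at least $2k+1$ is needed, by Proposition \ref{prop:nonblock}. If ii) fails, then a generator of degree at least $k+3$ is needed, by Proposition \ref{prop:five}.
\end{proof}

For $k=1$, generation in degree $k+1$ comes together with the equality $P_G=CI_G$. For larger $k$ the two properties have different thresholds.

\begin{cor}\label{cor:CI}
Let $G$ be a connected block graph and let $k\geq2$. Then $P_{G,k}=CI_{G^k}$ if and only if no vertex of $G$ lies in more than two blocks.
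\end{cor}

\begin{proof}
If every central vertex has two branches, then the equality follows from Theorems \ref{thm:star} and \ref{thm:glue}. Suppose instead that $v$ has neighbors in three different blocks. From these neighbors choose pairs of indices $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. Choose $S\subset V_v$ with $|S|=k-2$. By Example \ref{ex:claw}, the alternating minor with rows $(S,1,2,3)$ and columns $(S,4,5,6)$ involves the monomial
\[
\sigma_{14}\sigma_{25}\sigma_{36}\prod_{z\in S}\sigma_{zz}.
\]

Every separating set in $G^k$ has at least $k$ elements, with equality only for the sets $V_u$ where $u$ is central. If our alternating minor belonged to $CI_{G^k}$, this monomial would therefore occur in a minor of $\Sigma_{S_1\cup V_u,S_2\cup V_u}$, where $S_1$ and $S_2$ are complementary unions of branches at some $u$. For $u=v$, each two of the three neighbors would have to lie on opposite sides, which is impossible. For $u\neq v$, two of the neighbors lie in the same branch at $u$, and the factor of the monomial joining them is not an entry of the matrix. So $P_{G,k}\neq CI_{G^k}$.
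\end{proof}

\end{document}
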